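\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz-cd}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\title{$K_2$ of $p$-adic Group Rings and Whitehead Groups of $2$-Groups}
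\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the continuous $K_2$ of $\ZZ_p[G]$ for every finite $p$-group $G$ in terms of cyclic homology and the stable homotopy of $BG$. The method is to split the topological Hochschild homology of a monoid algebra into pieces which the Frobenius moves in one direction. We then compute the norm residue symbols of these $K_2$-classes. This gives a formula for $\Cl_1(\ZZ[G])$, and so for the order of $SK_1(\ZZ[G])$, for every finite $2$-group, the case left open by Oliver.
\end{abstract}

\tableofcontents

\section{Introduction}

The Whitehead group of a finite group $G$ is finitely generated, and its rank was found by Bass. Wall showed in \cite{Wall} that its torsion subgroup is $SK_1(\ZZ[G])$. Most of what is known about this subgroup is due to Oliver and is collected in \cite{Oliver_book}. When $G$ is a $p$-group there is an exact sequence
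\begin{equation}\label{eqn: sk1}
0\to \Cl_1(\ZZ[G])\to SK_1(\ZZ[G])\to SK_1(\ZZ_p[G])\to 0.
\end{equation}
By \cite{Oliver_II}, the group on the right is the quotient of $H_2(G)$ by the classes of commuting pairs. The group on the left is the cokernel of a map from $K_2^c(\ZZ_p[G])$ to a finite sum of groups of roots of unity. What remains is therefore a question about $K_2$.

For abelian $G$ this cokernel was computed by Alperin, Dennis, Oliver, and Stein in \cite{ADOS}, and Oliver described $K_2^c(\ZZ_p[G])$ itself in terms of cyclic homology in \cite{Oliver_K2}. For odd $p$ he also found a formula for $\Cl_1(\ZZ[G])$ which holds for all $p$-groups. He conjectured that the description by cyclic homology persists for non-abelian groups, up to correction terms from the homology of $G$. He also proposed a formula for $2$-groups modulo the quaternionic summands of $\QQ[G]$. See \cite{Oliver_K2} and \cite[Chapter 9]{Oliver_book}.

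We approach these problems with the method used for truncated polynomial algebras by Hesselholt and Madsen \cite{HM_cyclic}, Speirs \cite{Speirs}, and Riggenbach \cite{Riggenbach}. There $\thh$ of a monoid algebra is written as $\thh$ of the base tensored with a cyclic bar construction. The latter splits into weights, the Frobenius multiplies weights by $p$, and $\tc$ is computed one weight at a time. For a group the weights are the conjugacy classes, and the Frobenius sends $h$ to $h^p$. This way of looking at group rings is not new. It goes back to B\"okstedt, Hsiang, and Madsen \cite{BHM}, it is used for $C_p$ in \cite{HN}, and we understand that Krause and Nikolaus have used it for general $p$-groups. The main work of this paper is to follow the resulting classes through transfers and norm residue symbols.

We need some notation to state the results. Put $\pm G=\{\pm1\}\times G$ if $p=2$. If $p$ is odd, put $\pm G=G$ and ignore all such signs. All homotopy groups are $p$-completed, so that $\pi_1^s(BG_+)=(\pm G)^{\ab}$ with $-1$ corresponding to $\eta$. Two commuting elements $a,b\in\pm G$ have a product $\{a,b\}\in\pi_2^s(BG_+)$. Let
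\[
\Wh_2(\ZZ_p[G])=\coker\big(\pi_2^s(BG_+)\to K_2^c(\ZZ_p[G])\big),\qquad
\HC_1(\ZZ_p[G])=\bigoplus_{[h]}C_G(h)^{\ab}/\langle h\rangle ,
\]
where $[h]$ runs over the conjugacy classes. Write $g\otimes h$ for the class of $g\in C_G(h)$ in the summand of $h$, and set $\omega(g\otimes h)=\{g,-h\}$. Finally, let $\Phi[h]=[h^p]$ and let $LBG$ be the free loop space.

\begin{thm}\label{thm: K2}
For every finite $p$-group $G$ there is a natural exact sequence
\[
\pi_2^s\big((LBG_{h\TT})_+\big)\to\pi_3^s(BG_+)\to \Wh_2(\ZZ_p[G])\xrightarrow{\Gamma_2}\HC_1(\ZZ_p[G])\xrightarrow{\omega}\pi_2^s(BG)\to SK_1(\ZZ_p[G])\to0 .
\]
For $g\in G$ and $u\in\ZZ_p[C_G(g)]^\times$ we have $\Gamma_2\{g,u\}=g\otimes(1-\Phi/p)\log u$. If $p$ is odd, the sequence can be written
\[
\HC_2(\ZZ_p[G])\to H_3(G)\to \Wh_2(\ZZ_p[G])\to\HC_1(\ZZ_p[G])\to H_2(G)\to SK_1(\ZZ_p[G])\to0.
\]
\end{thm}

Let $V_1,\ldots,V_r$ be the simple $\QQ[G]$-modules whose endomorphism ring is a non-real field $F_i$, and let $\mu(F_i)$ be the group of $p$-power roots of unity in $F_i$. Following Oliver, define
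\[
\psi:\HC_1(\ZZ_p[G])\to\bigoplus_i\mu(F_i),\qquad \psi(g\otimes h)=\big({\det}_{F_i}(g\mid V_i^h)\big)_i .
\]
Let $\Cl_1^Q(\ZZ[G])\subseteq \Cl_1(\ZZ[G])$ be the contribution of the quaternionic summands of $\QQ[G]$, as in Theorem~\ref{thm: oliver} below. It is killed by $2$, and it vanishes if there are no such summands.

\begin{thm}\label{thm: Cl1}
For every finite $p$-group $G$,
\[
\Cl_1(\ZZ[G])/\Cl_1^Q(\ZZ[G])\cong\Big(\bigoplus_i\mu(F_i)\Big)\Big/\psi(\ker\omega).
\]
\end{thm}

\begin{rem}
If $p$ is odd, the element $2(g\otimes h)-g\otimes h^2$ lies in $\ker\omega$ and has the same image under $\psi$ as $g\otimes h$. We thus recover Oliver's formula $\Cl_1(\ZZ[G])\cong\coker\psi$. For $p=2$ the restriction to $\ker \omega$ is needed; see Example~\ref{ex: C4xC4}. The group $\pi_2^s(BG)$ is an extension of $H_2(G)$ by $G^{\ab}/2$, and it has a purely algebraic description by \cite{Brown_Loday}.
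\end{rem}

The quaternionic summands involve a secondary invariant, which we can also determine. In Section~\ref{sec: quaternion} we define an explicit finite group $\Xi(G)$, built from the abelian subgroups of $G$ and a relative third homology group, together with an explicit homomorphism $\Psi$.

\begin{thm}\label{thm: full}
Let $G$ be a finite $2$-group, and suppose $\QQ[G]$ has $s$ quaternionic summands. Then
\[
\Cl_1(\ZZ[G])\cong\coker\Big(\Psi:\Xi(G)\to\bigoplus_i\mu(F_i)\oplus(\ZZ/2)^s\Big).
\]
\end{thm}

Together with \eqref{eqn: sk1}, this determines the order of $SK_1(\ZZ[G])$ for every $2$-group. We do not determine the extension \eqref{eqn: sk1}. Theorems~\ref{thm: K2} and~\ref{thm: Cl1} are our own formulations of the descriptions Oliver predicted; at $p=2$ we use stable homotopy groups, and we do not claim that the wording agrees with his. As far as we know, Theorem~\ref{thm: K2} is new for non-abelian groups, and Theorems~\ref{thm: Cl1} and~\ref{thm: full} are new for general $2$-groups.

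\section{The groups and maps appearing in Theorem~\ref{thm: Cl1}}

Subsection~\ref{ssec: background} collects classical results. Subsection~\ref{ssec: transfers} sets up the functoriality we need. Throughout, $G$ is a finite $p$-group and spectra are implicitly $p$-completed. Several formulas hold up to one overall sign which depends on conventions. These signs affect no kernel or cokernel, and we suppress them.

\subsection{Background information}\label{ssec: background}

We write $K_2^c$ for $\pi_2$ of $p$-completed $K$-theory. By \cite[Theorem C]{HM_Witt}, the trace $K(\ZZ_p[G])\to\tc(\ZZ_p[G])$ is an isomorphism in degrees $\geq0$, and $K_2^c(\ZZ_p[G])=\lim_n K_2(\ZZ/p^n[G])$. By \cite{Wall}, the torsion subgroup of $K_1(\ZZ_p[G])^\wedge_p$ is $(\pm G)^{\ab}\times SK_1(\ZZ_p[G])$. The logarithm identifies $K_1(\ZZ_p[G])^\wedge_p[1/p]$ with the $\QQ_p$-vector space on the conjugacy classes.

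Representations will be right modules. For a $\QQ$-algebra $D$ we put $D_p=D\otimes\QQ_p$.

\begin{thm}[Roquette, \cite{Roquette}]\label{thm: roquette}
Let $V$ be a simple $\QQ[G]$-module with endomorphism ring $D$, and let $F$ be the center of $D$. Then $F$ lies in a $p$-power cyclotomic field, and is itself such a field if $p$ is odd. Either $D=F$, or $p=2$ and $D$ is a totally definite quaternion algebra. In the second case we call $V$ quaternionic. Then $V$ is induced from a subgroup $N$ which acts through a generalized quaternion group $R$ on the faithful simple $\QQ[R]$-module, and that module also has endomorphism ring $D$.
\end{thm}

\begin{thm}[{\cite[Chapters 3 and 4]{Oliver_book}}]\label{thm: oliver}
There is an exact sequence
\[
K_2^c(\ZZ_p[G])\to\bigoplus_V K_2^c(D_p)\to \Cl_1(\ZZ[G])\to0.
\]
The sum is over the simple $\QQ[G]$-modules $V$ which are quaternionic or have non-real $F$, and the first map is induced by the functors $V_p\otimes_{\ZZ_p[G]}-$. The reduced norm and the norm residue symbol give isomorphisms $K_2^c(D_p)\cong K_2^c(F_p)\cong\mu(F)$.
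\end{thm}

The group $\Cl_1^Q(\ZZ[G])$ is the image of the quaternionic terms of this sum, each of which is $\ZZ/2$. The reduced norm on $K_2$ of a quaternion algebra restricts to the field norm on each maximal subfield, and it sends $\{-1,u\}$ to $\{-1,\Nrd u\}$ \cite{MS}. The norm map on $K_2^c$ is surjective for any finite extension of $p$-adic fields.

\begin{lem}\label{lem: symbol}
Let $E=\QQ(\zeta_{p^n})$ with $n\geq2$. There is an isomorphism $K_2^c(E_p)\cong\mu(E)$ under which
\[
\{\zeta,x\}=\zeta^{\,p^{-n}\Tr_{E_p/\QQ_p}\log x}
\]
for $\zeta\in\mu(E)$ and units $x$. Let $F\subseteq E$ be non-real, and cyclotomic of $p$-power level if $p$ is odd. Then $K_2^c(F_p)\to K_2^c(E_p)$ is injective with image $\mu(F)$.
\end{lem}
\begin{proof}
The norm residue symbol of $\zeta$ and $x$ is $\zeta^{\pm t}$, where $t=(Nx-1)/p^n$. Modulo $p^n$, the number $p^{-n}\log Nx$ equals $t$ if $p$ is odd and $(1+2^{n-1})t$ if $p=2$. Rescaling the symbol by a unit gives the first claim.

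By local class field theory, the norms of units of $F_p$ form a subgroup $U\subseteq\ZZ_p^\times$ which contains $1+p^n\ZZ_p$ with index $[E:F]$. The hypothesis on $F$ makes $U$ a torsion-free procyclic pro-$p$ group, so $[E:F]\log U=p^n\ZZ_p$. Let $\zeta$ generate $\mu(F)$, and let $x$ be a unit of $F_p$ whose norm generates $U$. Then $\{\zeta,x\}$ maps to a generator of $\mu(F)\subseteq\mu(E)$. Since $K_2^c(F_p)$ has the same order as $\mu(F)$, the claim follows.
\end{proof}

\subsection{Transfers and products}\label{ssec: transfers}

Let $\mathcal B$ be the $(2,1)$-category whose objects are finite groupoids with $p$-groups as automorphism groups, and whose morphisms are spans $X\leftarrow U\to X'$ with $U\to X$ a finite covering. This category is semiadditive. It contains the maps induced by homomorphisms and the transfers $\tr$ to subgroups. Composition of spans is the double coset formula.

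A span from $BG$ to $BG'$ is a finite $(G',G)$-biset on which $G'$ acts freely. Tensoring with it gives compatible functors on finite free $G$-sets, on perfect $\Sph[G]$-modules, and on perfect $\ZZ_p[G]$-modules. The $K$-theory of finite free $G$-sets is $B_G:=\Sigma^\infty_+BG$. We therefore have natural transformations
\begin{equation}\label{eqn: assembly}
B_G\to\tc(\Sph[G])\to\tc(\ZZ_p[G])
\end{equation}
of sum-preserving functors from $\mathcal B$ to spectra. The transfer on $B$ is the usual stable transfer of a covering.

A central element $a\in G$ is an automorphism of the identity of $BG$. It gives an operator $x\mapsto a\cdot x$ of degree one on the homotopy groups of any such functor, and we let $-1\in\pm G$ act by $\eta$. These operators are additive in $a$ and commute with natural transformations. On $K_*(\ZZ_p[G])$ they are multiplication by the unit $a$.

\begin{lem}\label{lem: projection}
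Let $i:A'\subset A$ be a subgroup of index $p$ in an abelian group. For $a\in\pm A$, put $\tau(a)=a^p$ if $a\in\pm A'$ and $\tau(a)=(-1)^{p-1}a^p$ otherwise. Then $\tr(a\cdot x)=a\cdot\tr(x)$ for $a\in\pm A'$, and $\tr(a\cdot i_*x)=\tau(a)\cdot x$ for all $a\in\pm A$.
\end{lem}
\begin{proof}
An element of $A'$ induces the same automorphism of the transfer biset from either side, which gives the first formula. The composite $\tr\circ\, i_*$ is the biset $A$, a sum of $p$ copies of the identity of $A'$. An element of $A'$ acts diagonally on these copies. An element $a\in A\setminus A'$ permutes them cyclically with total holonomy $a^p$, and a $p$-cycle acts by $(p-1)\eta$.
\end{proof}

\section{The filtration on the topological cyclic homology of group rings}

In this section we first compute over the sphere spectrum and then pass to $\ZZ_p$. Put $L=\Sigma_+^\infty LBG=\thh(\Sph[G])$. The space $LBG$ is the disjoint union of the spaces $BC_G(h)$, and $\thh(\ZZ_p[G])\simeq\thh(\ZZ_p)\otimes L$. The Frobenius of $L$ lifts to the $p$-th power map $\varphi$ on loops, which sends the component of $h$ to that of $h^p$.

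Let $L_j\subseteq L$ be the sum of the components with $h^{p^j}=1$. Then $L_0=B_G$ consists of the constant loops, and $\varphi$ carries $L_j$ into $L_{j-1}$ for $j\geq1$.

\subsection{The sphere spectrum}

Let $Y_G$ be the cofiber of the first map in \eqref{eqn: assembly}.

\begin{prop}\label{prop: sphere}
There is a cofiber sequence
\[
Y\xrightarrow{\Gamma}Z\xrightarrow{\omega}B
\]
of sum-preserving functors on $\mathcal B$ with the following description, natural for maps of groupoids. We have $Z_G\simeq\Sigma L_{h\TT}$, and $\omega$ is the circle transfer $\Sigma L_{h\TT}\to L$ followed by evaluation $e:L\to B_G$ at the base point.
\end{prop}
\begin{proof}
By \cite[Theorem 5.17]{BHM}, in the form of \cite[Proposition IV.3.4, Theorem IV.3.6]{NS}, there is a natural cartesian square
\begin{equation}\label{eqn: bhm}
\begin{tikzcd}
\tc(\Sph[G])\arrow[r]\arrow[d]&\Sigma L_{h\TT}\arrow[d,"\mathrm{trf}"]\\
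L\arrow[r,"1-\varphi"]&L.
\end{tikzcd}
\end{equation}
The map $\varphi$ fixes constant loops and satisfies $e\varphi=e$. So $1-\varphi$ factors through a map $L/L_0\to\fib(e)\simeq L/L_0$. This map is an equivalence, because $\varphi$ is nilpotent on $L/L_0$. The square therefore gives a cofiber sequence
\[
B_G\to\tc(\Sph[G])\to\fib(e\circ\mathrm{trf}).
\]

On maps of groupoids, $B$ is left Kan extended from the point. A transformation out of $B$ is thus determined by its value at the trivial group. There the third term above is $\Sigma\mathbb{C}P^\infty_{-1}$, whose $\pi_0$ vanishes, so the first map is the unit. Hence the first map agrees with \eqref{eqn: assembly}, and $Y_G\simeq\fib(e\circ\mathrm{trf})$.

In the same way, the boundary map $\Sigma^{-1}B\to Y$ is multiplication by a class $\partial\in\pi_{-1}\tc(\Sph)$. The functor $\tc(\Sph[-])$ takes values in $\tc(\Sph)$-modules, so multiplication by $\partial$ is natural on all of $\mathcal B$. We take $Z$ to be its cofiber.
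\end{proof}

The component of $h$ in $LBG_{h\TT}$ has fundamental group $C_G(h)/\langle h\rangle$. It follows that $\pi_1Z_G$ is the free $\ZZ_p$-module on the conjugacy classes $[h]$, and that
\begin{equation}\label{eqn: pi2Z}
\pi_2Z_G=\bigoplus_{[h]}(\pm C_G(h))^{\ab}/\langle h\rangle=\HC_1(\ZZ_p[G])\oplus\bigoplus_{[h]}\ZZ_p/2\cdot\eta[h].
\end{equation}
The generator $a\otimes h$ is induced from the class $a\cdot[h]$ of an abelian subgroup. The circle transfer sends $[h]$ to the loop $h$ with the Lie framing. Hence
\begin{equation}\label{eqn: omega}
\omega[h]=-h,\qquad\omega(a\otimes h)=\{a,-h\}.
\end{equation}
In particular $\{h,h\}=\eta h$, since $h\otimes h=0$.

We will use two facts about stable homotopy in low degrees. First, $\mathrm{Sq}^2$ vanishes on $H^1$. The Atiyah--Hirzebruch spectral sequence then shows that $\eta:G^{\ab}/2\to\pi_2^s(BG)$ is injective with cokernel $H_2(G)$, and that $\pi_3B_G\to H_3(G)$ is surjective. Second, the homotopy groups of $Y_1=\Sigma\mathbb CP^\infty_{-1}$ in degrees $-1,0,1,2$ are $\ZZ_p,0,\ZZ_p,0$; see \cite{Rognes} for $p=2$.

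\begin{lem}\label{lem: hurewicz}
Suppose $m\in\pi_3B_G$ has trivial image in $H_3(G)$. Then its image in $\pi_2Y_G$ is a sum of classes induced from products $g\cdot y\in\pi_2Y_{\langle g\rangle}$, with $y$ coming from $\pi_1Y_1$.
\end{lem}
\begin{proof}
The map $\Sigma^{-1}B_G\to Y_G$ factors through the assembly map $B_G\otimes Y_1\to Y_G$. By the values of $\pi_*Y_1$, the kernel of $\pi_2(B_G\otimes Y_1)\to H_3(G)$ is the image of $H_1(G;\pi_1Y_1)$.
\end{proof}

\subsection{The $p$-adic integers}

\begin{prop}\label{prop: comparison}
The trace induces an isomorphism $\pi_1Y_G\cong K_1(\ZZ_p[G])^\wedge_p/(\pm G)^{\ab}$ and a surjection $\pi_2Y_G\to\Wh_2(\ZZ_p[G])$. This surjection restricts to an isomorphism on $\Gamma^{-1}(\HC_1(\ZZ_p[G]))$.
\end{prop}
\begin{proof}
Let $W_G$ be the cofiber of $B_G\to\tc(\ZZ_p[G])$. This map is injective on $\pi_0$ and $\pi_1$, so $\pi_1W_G$ and $\pi_2W_G$ are the two groups in the statement. The fiber of $Y_G\to W_G$ is $\tc(M\otimes L)$, where $M=\fib(\Sph\to\thh(\ZZ_p))$.

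Recall that $\thh_i(\ZZ)=0$ for $0<i<2p-1$. So $M$ is $3$-connective for odd $p$. For $p=2$ it is $1$-connective, with $\pi_1M=\ZZ/2\cdot\eta$.

We filter $L$ by the $L_j$. The bottom piece contributes $\tc(M)\otimes B_G$, since $p$-adic $\tc$ commutes with colimits of connective cyclotomic spectra \cite{CMM}. By \cite{DGM}, $\tc(M)=\fib(K(\Sph)\to K(\ZZ))$, and this is one degree more connective than $M$. For $j\geq1$ the Frobenius of $Q_j=L_j/L_{j-1}$ is null. Therefore
\begin{equation}\label{eqn: graded}
\tc(X\otimes Q_j)\simeq\Sigma(X\otimes Q_j)_{h\TT},
\end{equation}
naturally in the bounded below cyclotomic spectrum $X$. Thus $\tc(M\otimes L)$ is $2$-connective, and it is $4$-connective for odd $p$. This proves everything except the last claim for $p=2$.

Let $p=2$, and let $I\subseteq\pi_2Y_G$ be the image of $\pi_2\tc(M\otimes L)$. The group $\pi_2(\tc(M)\otimes B_G)$ comes from the trivial group, so it maps to zero because $\pi_2Y_1=0$. Hence $I$ is a quotient of $\pi_2\tc(M\otimes L/L_0)$.

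Since $1-\varphi$ is invertible on $L/L_0$, the square \eqref{eqn: bhm} identifies $\tc(L/L_0)$ with $\Sigma(L/L_0)_{h\TT}$, compatibly with the filtration. Consider the filtered map
\[
\pi_2\tc(M\otimes L/L_0)\to\pi_2\tc(L/L_0).
\]
By \eqref{eqn: graded}, on each graded piece it is injective with image the span of the classes $\eta[h]$. It follows that $\Gamma$ maps $I$ isomorphically onto a complement of $\HC_1(\ZZ_2[G])\oplus\ZZ/2\cdot\eta[1]$ in $\pi_2Z_G$.

Finally, $\omega(\eta[1])=\eta^2$, while $\omega$ maps $\HC_1(\ZZ_2[G])$ into the reduced group $\pi_2^s(BG)$. Since $\omega\Gamma=0$, we conclude that $\pi_2Y_G=I\oplus\Gamma^{-1}(\HC_1(\ZZ_2[G]))$.
\end{proof}

\section{Two auxiliary computations}

To evaluate symbols we need to know $\Gamma$ on $\pi_1$, and to reduce to cyclic groups we need to know the transfer on $\pi_2Z$.

\subsection{The logarithm}

On $\pi_1$ the map $\Gamma$ is the integral logarithm of Oliver and Taylor, for which see \cite[Chapter 6]{Oliver_book}.

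\begin{lem}\label{lem: log}
For $u\in K_1(\ZZ_p[G])^\wedge_p$ we have $\Gamma(u)=(1-\Phi/p)\log u$.
\end{lem}
\begin{proof}
The group $\pi_1Z_G$ is torsion-free, and the units $1-p^2h$ span $K_1(\ZZ_p[G])^\wedge_p[1/p]$. It is enough to treat these. The square \eqref{eqn: bhm} exists naturally for monoid algebras, so it suffices to treat the unit $u=1-p^2t$ of $\Sph[t]^\wedge_p$.

Write $\Gamma(u)=\sum_{m\geq0} c_mt^m$. The weight zero summand of $\thh(\Sph[t])$ splits off through $t\mapsto0$, compatibly with the Frobenius lift, so $c_0=0$. The first homology of the cyclic bar construction has basis $t^m\,d\log t$ for $m\geq1$. In this basis:
\begin{itemize}
\item the Dennis trace of $u$ is $d\log u$;
\item the circle transfer sends $t^m$ to $mt^m\,d\log t$;
\item $\varphi$ sends $t^m\,d\log t$ to $t^{pm}\,d\log t$.
\end{itemize}
The square gives $d\,\Gamma(u)=(1-\varphi)\,d\log u=d\big((1-\Phi/p)\log u\big)$. This determines $c_m$ for all $m\geq1$.
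\end{proof}

\subsection{The transfer}

\begin{lem}\label{lem: transfer}
Let $A'\subset A$ have index $p$ in an abelian group. The transfer $\pi_2Z_A\to\pi_2Z_{A'}$ is determined by
\[
\tr(a\otimes h)=\begin{cases}\tau(a)\otimes h&\text{if }h\in A',\ a\in\pm A,\\ a\otimes h^p&\text{if }h\notin A',\ a\in\pm A'.\end{cases}
\]
\end{lem}
\begin{proof}
These elements generate $\pi_2Z_A$, because $h\otimes h=0$. The first case is Lemma~\ref{lem: projection}. By the same lemma, the second case follows once we show $\tr[h]=[h^p]$ for $h\notin A'$.

We may check this after inverting $p$, where $\Gamma$ is surjective on $\pi_1$. The transfer on $K_1$ is the norm, and the logarithm turns it into the trace of $\QQ_p[A]$ over $\QQ_p[A']$. This trace kills $A\setminus A'$ and is multiplication by $p$ on $A'$. It therefore sends
\[
(1-\Phi/p)^{-1}[h]=[h]+p^{-1}(1-\Phi/p)^{-1}[h^p]
\]
to $(1-\Phi/p)^{-1}[h^p]$. Lemma~\ref{lem: log} finishes the proof.
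\end{proof}

Together with the double coset formula, this describes the transfer on $\pi_2Z$ for every inclusion of $p$-groups.

Now fix $E=\QQ(\zeta_{p^n})$, and consider groups of exponent dividing $p^n$. For an $E[G]$-module $V$ define
\[
\psi_V:\pi_2Z_G\to\mu(E),\qquad\psi_V(a\otimes h)=\det(a\mid V^h),
\]
where $-1\in\pm G$ acts on $V$ by $-1$. This is well defined by \eqref{eqn: pi2Z}. It is additive in $V$ and compatible with pulling $V$ back along homomorphisms.

\begin{cor}\label{cor: psi transfer}
For $H\subseteq G$ and an $E[H]$-module $V'$ we have $\psi_{V'}\circ\tr=\psi_{\mathrm{Ind}\,V'}$.
\end{cor}
\begin{proof}
The group $\pi_2Z_G$ is generated by classes from abelian subgroups. Applying the double coset formula to both sides, we may assume that $G=A$ is abelian. By transitivity and additivity we may also assume that $H=A'$ has index $p$ and that $V'=\chi$ is a character. Let $V=\mathrm{Ind}\,\chi$.

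Suppose $h\in A'$. Then $V^h$ is $V$ if $\chi(h)=1$ and is zero otherwise, and $\det(a\mid V)=\chi(\tau(a))$. Suppose $h\notin A'$. Then $V^h$ is a line if $\chi(h^p)=1$ and is zero otherwise, and $a\in\pm A'$ acts on it by $\chi(a)$. Both cases agree with Lemma~\ref{lem: transfer}.
\end{proof}

\section{Computations}

We begin with the description of $K_2$.

\begin{proof}[Proof of Theorem~\ref{thm: K2}]
Proposition~\ref{prop: sphere} gives an exact sequence
\[
\pi_3Z_G\to\pi_3B_G\to\pi_2Y_G\xrightarrow{\Gamma}\pi_2Z_G\xrightarrow{\omega}\pi_2B_G\to\pi_1Y_G\to\pi_1Z_G .
\]
The group $\pi_2B_G$ is finite and $\pi_1Z_G$ is torsion-free. So the image of $\pi_2B_G$ is the torsion subgroup of $\pi_1Y_G$, which is $SK_1(\ZZ_p[G])$.

By Proposition~\ref{prop: comparison}, we may replace $\pi_2Y_G$ and $\pi_2Z_G$ by their subgroups $\Wh_2(\ZZ_p[G])$ and $\HC_1(\ZZ_p[G])$. The proof of that proposition also gives
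\[
\omega(\pi_2Z_G)=\omega(\HC_1(\ZZ_p[G]))\oplus\ZZ_p/2\cdot\eta^2 .
\]
This yields the first sequence. The formula for $\Gamma_2\{g,u\}$ follows from Lemma~\ref{lem: log} for $C_G(g)$, since $\Gamma$ commutes with the operator $g$.

Let $p$ be odd. Then $\pi_2^s(BG)=H_2(G)$, $\pi_3B_G=H_3(G)\oplus\pi_3^s$, and $\pi_3Z_G=H_2(LBG_{h\TT};\ZZ_p)=\HC_2(\ZZ_p[G])$. The summand $\pi_3^s$ maps to zero because $\pi_2Y_1=0$. This yields the second sequence.
\end{proof}

Next, let $E=\QQ(\zeta_{p^n})$ with $n\geq2$, and suppose that the exponent of $G$ divides $p^{n-1}$. An $E[G]$-module $V$ induces a map
\[
q_V:K_2^c(\ZZ_p[G])\to K_2^c(E_p)\cong\mu(E),
\]
using the isomorphism of Lemma~\ref{lem: symbol}. It is additive in $V$, it is compatible with pullback, and $q_{\mathrm{Ind}\,V'}=q_{V'}\circ\tr$.

Every simple $E[G]$-module is induced from a character of a subgroup, and such a character factors through a cyclic group $C$. The group $\pi_2B_C$ is generated by products of elements of $\pm C$, and symbols of two roots of unity vanish by Lemma~\ref{lem: symbol}. Hence $q_V$ kills $\pi_2B_G$, and we may view it as a map on $\pi_2Y_G$.

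\begin{thm}\label{thm: reciprocity}
We have $q_V=\psi_V\circ\Gamma$ on $\pi_2Y_G$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor: psi transfer}, both sides are compatible with induction, pullback, and direct sums. So we may assume that $G=C=\langle g\rangle$ is cyclic and that $V=\chi$ is a character. We may also assume $C\neq1$, since $\pi_2Y_1=0$. Let $\delta=q_\chi-\psi_\chi\Gamma$, written additively.

\emph{Step one: $\delta$ vanishes on products.} This step only needs $|C|\leq p^n$. Let $a\in\pm C$ and $u\in\ZZ_p[C]^\times$. Let $\epsilon:\QQ_p[C]\to\QQ_p$ be the linear map with $\epsilon(h)=1$ if $\chi(h)=1$ and $\epsilon(h)=0$ otherwise. Then
\[
p^{-n}\Tr_{E_p/\QQ_p}\chi(h)=\epsilon(h)-\epsilon(h^p)/p .
\]
Indeed, both sides are $1-1/p$, $-1/p$, or $0$ according as $\chi(h)$ has order $1$, order $p$, or larger order. Lemmas~\ref{lem: symbol} and~\ref{lem: log} now give
\[
q_\chi(a\cdot u)=\chi(a)^{\epsilon(\Gamma u)}=\psi_\chi(\Gamma(a\cdot u)).
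\]

\emph{Step two: $\delta$ vanishes on $\ker\Gamma$.} This kernel is the image of $\pi_3B_C$. By Lemma~\ref{lem: hurewicz} and step one, the restriction of $\delta$ to $\pi_3B_C$ factors through $H_3(C)$. It also kills the image of $\pi_3Z_C$.

The component of $g$ in $LBC_{h\TT}$ is equivalent to $B\TT$. On this component, $\omega$ induces the Gysin map $H_2(B\TT)\to H_3(C)$ of the circle bundle $BC\to B\TT$. This map is surjective because $H_3(B\TT)=0$, and the Hurewicz map $\pi_2^s(B\TT)\to H_2(B\TT)$ is surjective too. So $\pi_3Z_C$ surjects onto $H_3(C)$, which proves the claim.

\emph{Step three.} By step two, $\delta$ is a function on $\ker(\omega:\pi_2Z_C\to\pi_2B_C)$. By step one, it vanishes on $(\pm C)\otimes\Gamma(\pi_1Y_C)$. The subgroup $\Gamma(\pi_1Y_C)$ is the kernel of the surjection $\ZZ_p[C]\to\pm C$ given by $[h]\mapsto-h$. The quotient of $\pi_2Z_C$ by $(\pm C)\otimes\Gamma(\pi_1Y_C)$ is therefore
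\[
T=(\pm C\otimes\pm C)/\langle h\otimes(-h)\rangle .
\]
If $p$ is odd then $T=0$ and we are done.

Let $p=2$, and write $\pm C$ additively. Then $T$ is generated by $\eta\otimes\eta$, $\eta\otimes g$, and $g\otimes\eta$, each killed by $2$. Their images in $\pi_2B_C\cong(\ZZ/2)^2$ are $\eta^2$, $\eta g$, and $\eta g$. It remains to find one class in $\pi_2Y_C$ which is killed by $\delta$ and maps to $\eta\otimes g+g\otimes\eta\in T$.

Embed $C$ in a cyclic group $C'=\langle g'\rangle$ with $(g')^2=g$. By \eqref{eqn: omega}, the element $[g]-2[g']+[1]\in\pi_1Z_{C'}$ is killed by $\omega$, so it equals $\Gamma(y')$ for some $y'$. Put $y=\tr(g'\cdot y')\in\pi_2Y_C$. The module $\mathrm{Ind}\,\chi$ is a sum of two characters of $C'$. So $\delta(y)=0$ by Corollary~\ref{cor: psi transfer} and step one for $C'$. By Lemma~\ref{lem: transfer},
\[
\Gamma(y)=\tr(g'\otimes[g]+g'\otimes[1])=(g+\eta)\otimes([g]+[1]).
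\]
Its image in $T$ is $(g+\eta)\otimes g=g\otimes\eta+\eta\otimes g$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Cl1}]
By Theorem~\ref{thm: oliver}, the group in question is the cokernel of $K_2^c(\ZZ_p[G])\to\bigoplus_iK_2^c(F_{i,p})$. Choose $E$ as above, and embed each $F_i$ in it. Lemma~\ref{lem: symbol} identifies $K_2^c(F_{i,p})$ with $\mu(F_i)\subseteq\mu(E)$. Under this identification, the $i$th component of our map is $q_V$ for $V=V_i\otimes_{F_i}E$. By Proposition~\ref{prop: comparison} and Theorem~\ref{thm: reciprocity}, the image of the map is $\psi(\Gamma_2\Wh_2(\ZZ_p[G]))$. By Theorem~\ref{thm: K2}, this is $\psi(\ker\omega)$.
\end{proof}

\begin{ex}\label{ex: C4xC4}
Let $G=C_4\times C_4$. There are six fields $F_i=\QQ(\sqrt{-1})$, one for each cyclic subgroup of order $4$, which is the kernel of the corresponding character. If $h$ has order $4$, then $\psi(g\otimes h)$ is supported on the single summand belonging to $\langle h\rangle$. So $\psi$ is surjective.

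Let $\sigma:(\ZZ/4)^6\to\ZZ/2$ be the sum of the coordinates modulo $2$. Considering the possible orders of $h$, one sees that $\sigma\psi(g\otimes h)$ is the class of $g\wedge h$ in $H_2(G)/2$. Hence $\sigma$ kills $\psi(\ker\omega)$, and $\Cl_1(\ZZ[G])\neq0$. This agrees with \cite{ADOS}.
\end{ex}

\section{Proof of Theorem~\ref{thm: full}}\label{sec: quaternion}

In this section $p=2$. Extending scalars to a cyclotomic field kills the quaternionic terms of Theorem~\ref{thm: oliver}, so Theorem~\ref{thm: reciprocity} says nothing about them. In fact they depend on more than $\Gamma(y)$, and we must also remember why $\omega\Gamma(y)$ vanishes.

Let $\mathcal A=\coprod BA\to BG$ be a map from a finite disjoint union of classifying spaces of abelian $2$-groups. Put
\[
P(G,\mathcal A)=\fib(Z_{\mathcal A}\to B_{\mathcal A}\to B_G).
\]
This spectrum maps to $Y_G$, to $Z_{\mathcal A}$, and to $\fib(B_{\mathcal A}\to B_G)$. So a class $x\in\pi_2P(G,\mathcal A)$ determines an element of $\pi_2Y_G$ and a pair
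\[
(z,m)\in\pi_2Z_{\mathcal A}\oplus H_3(BG,\mathcal A).
\]
The pair satisfies two conditions: $\omega(z)=0$ in $\pi_2^s(BG_+)$, and the boundary of $m$ is the class of $\omega(z)$ in $H_2(\mathcal A)$. Every pair satisfying these conditions occurs, because $\pi_3B_G\to H_3(G)$ is surjective.

We let $\Xi(G)$ be the group of such pairs when $A$ runs over all abelian subgroups of $G$. For this choice of $\mathcal A$, the map $Z_{\mathcal A}\to Z_G$ is surjective on $\pi_1$ and $\pi_2$. By the five lemma, so is $P(G,\mathcal A)\to Y_G$.

\begin{con}\label{con: R}
Let $R=\langle a,b\rangle$ be generalized quaternion of order $2^k\geq8$, where $a$ has order $2^{k-1}$ and $z_0=b^2$ is the central involution. Let $\mathcal C\to BR$ be a disjoint union of cyclic subgroups.

We have $H_3(R)=\ZZ/2^k$ and $H_2(\mathcal C)=0$, and each $H_3(C)$ has order less than $2^k$. So there is a unique surjection $\theta:H_3(BR,\mathcal C)\to\ZZ/2$.

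For a cyclic subgroup $C$ define two homomorphisms to $\ZZ/2$.
\begin{itemize}
\item The map $\nu_C$ on $\pi_2Z_C$ sends $g\otimes h$ to $1$ exactly when $h=1$ and $g\in C$ has order $2^{k-1}$, and it kills the classes $\eta[h]$.
\item The map $\kappa_C$ on $\pi_2B_C$ is zero unless $C=\langle a\rangle$, in which case $\kappa_C(\eta a)=1$ and $\kappa_C(\eta^2)=0$.
\end{itemize}
Summing over the components of $\mathcal C$, set
\[
\Psi_R(z,m)=\theta(m)+\nu(z)+\kappa(\omega z).
\]
\end{con}

\begin{con}
Let $(z,m)\in\Xi(G)$. The component of $\Psi(z,m)$ in $\mu(F_i)$ is obtained from $z$ by the rule $a\otimes h\mapsto\det_{F_i}(a\mid V_i^h)$.

For a quaternionic $V$, choose $N$ and $R$ as in Theorem~\ref{thm: roquette}. Transfer $(z,m)$ to $(BN,\mathcal A\times_{BG}BN)$, using Lemma~\ref{lem: transfer} for $z$ and the ordinary homology transfer for $m$. Then push forward to $R$, replacing each abelian group by its image, which is cyclic. The component of $\Psi(z,m)$ at $V$ is $\Psi_R$ of the resulting pair.
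\end{con}

Let $D$ be the quaternion summand of $\QQ[R]$. Its center is $F=\QQ(\zeta+\zeta^{-1})$, where $\zeta$ has order $2^{k-1}$. Let $q_R:K_2^c(\ZZ_2[R])\to K_2^c(D_2)\cong\ZZ/2$ be the induced map. Since $H_2(R)=0$, the group $\pi_2B_R$ consists of multiples of $\eta$. The elements of $\pm R$ have reduced norm $1$, so $q_R$ kills $\pi_2B_R$. Thus $q_R$ is defined on $\pi_2Y_R$.

\begin{prop}\label{prop: quaternion}
For $x\in\pi_2P(R,\mathcal C)$ with associated pair $(z,m)$ we have $q_R(x)=\Psi_R(z,m)$.
\end{prop}
\begin{proof}
We may enlarge $\mathcal C$ so that it contains every cyclic subgroup. We prove the formula for three kinds of classes, and then show that these generate.

\emph{Classes from $\pi_2Y_C$.} Here $m=0$ and $\omega(z)=0$ in $\pi_2B_C$, so we must show that $q_R=\nu_C\Gamma$. The group $C$ acts through a faithful character $\chi$ with values in a maximal subfield $E_0\cong\QQ(\zeta)$ of $D$. So $q_R$ is the map to $K_2^c(E_{0,2})$ followed by the surjective norm to $K_2^c(F_2)$. By Theorem~\ref{thm: reciprocity} and Lemma~\ref{lem: symbol}, it is $\psi_\chi\Gamma$ modulo squares in $\mu(E_0)$. This is $\nu_C\Gamma$.

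\emph{Classes from $\pi_3B_R$.} Here $z=0$. The products in Lemma~\ref{lem: hurewicz} have $\Gamma=g\otimes c[1]$ with $c$ even, since $\omega[1]=\eta$. They are killed by $q_R$ by the first case. Hence $q_R$ on $\pi_3B_R$ factors through the cyclic group $H_3(R)$, and it is either $\theta$ or zero.

If it were zero, $q_R(y)$ would depend only on $\Gamma(y)$. For $g\in\{a,b,ab\}$, the element $g\otimes1-g\otimes z_0\in\pi_2Z_{\langle g\rangle}$ is killed by $\omega$, because $z_0$ is an even power of $g$. So it is $\Gamma(y_g)$ for some $y_g\in\pi_2Y_{\langle g\rangle}$. Since $a+b+ab=0$ in $R^{\ab}$, we have $\Gamma(y_a+y_b+y_{ab})=0$ in $\pi_2Z_R$. But the first case gives $q_R(y_a)=1$ and $q_R(y_b)=q_R(y_{ab})$, a contradiction. So $q_R=\theta$ on these classes.

\emph{Classes $\eta x_1$ with $x_1\in\pi_1P(R,\mathcal C)$.} Let $w\in\pi_1Z_{\mathcal C}$ be the image of $x_1$, and put $v=\omega(w)\in\bigoplus_C\pm C$. Here $m=0$ and $\nu(\eta w)=0$, so we must show that $q_R(\eta x_1)=\kappa(\eta v)$.

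If $x_1$ maps to the class of a unit $u$ in $\pi_1Y_R$, then $q_R(\eta x_1)=\{-1,\Nrd u\}$. This vanishes when $x_1$ maps to the torsion subgroup $SK_1(\ZZ_2[R])$, and so whenever $w$ maps to zero in $\pi_1Z_R$. By the first case it also vanishes when $x_1$ comes from some $\pi_1Y_C$. It follows that $q_R(\eta x_1)$ depends only on $v$.

Now let $f:C\to C'$ be conjugation by an element of $R$ followed by an inclusion. Then $q_R(\eta x_1)$ vanishes when $v=v_C-f(v_C)$, since we can choose $w=w_C-f_*w_C$. Thus $q_R(\eta x_1)$ depends only on the class of $v$ in
\[
K=\ker\big(\operatorname{colim}_C\,(\pm C)\to(\pm R)^{\ab}\big),
\]
where the colimit is over all such $f$. The same is true of $\kappa(\eta v)$.

Every element of $R$ is a power of $a$ or is conjugate to $b$ or $ab$, and each is conjugate to its inverse. So the colimit is generated by $\eta,a,b,ab$, each killed by $2$, and $K$ is generated by $a+b+ab$. On this generator $\kappa(\eta v)=1$.

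It remains to see that $q_R(\eta x_1)$ is not identically zero. The unit $u=1+a+b$ lifts to some $x_1$, and $\Nrd u=3+\zeta+\zeta^{-1}$. The norm of this element to $\QQ$ is a term of the sequence $3,7,47,\ldots$ obtained by iterating $c\mapsto c^2-2$. It is therefore congruent to $3$ modulo $4$, and $\{-1,\Nrd u\}$ is nontrivial.

\emph{Generation.} Let $x$ be arbitrary, and write $z=(z_C)$. For cyclic $C$ we have $\pi_2B_C=\eta\,\pi_1B_C$, and $\omega$ is surjective on $\pi_1$. So we can choose $w_C\in\pi_1Z_C$ with $\omega(\eta w_C)=\omega(z_C)$.

Multiplication by $\eta$ is injective on $\pi_1B_R$, because $R^{\ab}$ is killed by $2$. Hence $\sum_C\omega(w_C)=0$ in $\pi_1B_R$, and $(w_C)$ lifts to a class $x_1\in\pi_1P(R,\mathcal C)$. Each component of the image of $x-\eta x_1$ in $\pi_2Z_{\mathcal C}$ is killed by $\omega$, so it comes from $\pi_2Y_C$. After subtracting these classes we have $z=0$, and what is left comes from $\pi_3B_R$.
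\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: full}]
Take $\mathcal A$ to be the union of all abelian subgroups of $G$. The group $\pi_2P(G,\mathcal A)$ surjects onto $\Xi(G)$, and also onto $\Wh_2(\ZZ_2[G])$. By Theorem~\ref{thm: oliver}, it suffices to show that the map in that theorem factors through $\Wh_2(\ZZ_2[G])$ and sends a class $x\in\pi_2P(G,\mathcal A)$ with pair $(z,m)$ to $\Psi(z,m)$.

For the non-real summands this is Theorem~\ref{thm: reciprocity}. For a quaternionic $V$, the map is the transfer to $N$, followed by the pushforward to $R$, followed by $q_R$; in particular it kills $\pi_2B_G$. The square formed by $\mathcal A\to BG$ and its pullback to $BN$ gives a commutative square in $\mathcal B$. By Proposition~\ref{prop: sphere}, we obtain a transfer
\[
P(G,\mathcal A)\to P(N,\mathcal A\times_{BG}BN)
\]
which is compatible with the transfers on $Y$, on $Z$, and on relative homology. The same holds for the pushforward to $R$. The result now follows from Proposition~\ref{prop: quaternion}.
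\end{proof}

\end{document}
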